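\documentclass[11pt]{article}

\usepackage{amsmath,amsthm}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newcommand{\AAA}{{\cal A}}
\newcommand{\BB}{{\cal B}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\KK}{{\cal K}}
\newcommand{\LL}{{\cal L}}
\newcommand{\ZZ}{{\cal Z}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BW}{{\mathbb W}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\fch}{{\mathbf 1}}
\newcommand{\dist}{\mbox{\rm dist}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Contact points of a random string reflected in a convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}
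\maketitle

\begin{abstract}
We study the stochastic heat equation driven by space-time white noise and
reflected at the boundary of an arbitrary convex set in $\BR^m$. We prove
that the largest number of points at which the solution touches the boundary
at one time is almost surely three. For $m=1$ this decides the case of four
points left open by Dalang, Mueller and Zambotti, and for $m\ge2$ it answers
a question of Bounebache. We also show that the times with exactly $k\le3$
contact points form a set of Hausdorff dimension $1-k/4$. The proofs combine
a local form of the separation estimate for systems of parabolic variational
inequalities with the theory of reversible Markov processes.
\end{abstract}

\section{Introduction}
\label{sec1}

Let $D\neq\BR^m$ be a closed convex subset of $\BR^m$ with nonempty interior,
let $a,b\in D$, and let $\KK$ be the set of continuous paths
$w:[0,1]\rightarrow D$ with $w(0)=a$, $w(1)=b$. Put
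$Q=(0,\infty)\times(0,1)$. Given $w\in\KK$ and an $\BR^m$-valued space-time
white noise $\dot W$, we consider a continuous random field $u$ and a random
vector measure $\mu$ on $Q$ such that
\begin{equation}
\label{eq1.1}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}
+\dot W+\mu,\quad u(0,\cdot)=w,\quad u(t,0)=a,\quad u(t,1)=b
\end{equation}
and
\begin{equation}
\label{eq1.2}
u(t,x)\in D,\qquad \langle u-h,\mu\rangle\le0\quad
\mbox{for every continuous }h:Q\rightarrow D.
\end{equation}
Thus $u(t,\cdot)$ is a random string confined to $D$, and $\mu$ is the normal
reaction of the wall $\partial D$. The subject of this paper is the number
\[
N(t)=\#\{x\in(0,1):u(t,x)\in\partial D\}
\]
of points at which the string touches the wall at time $t$. For a fixed $t>0$
it is almost surely zero. The problem is to find how large it can be at
exceptional times.

For $m=1$ and $D=[0,\infty)$, problem (\ref{eq1.1}), (\ref{eq1.2}) was
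introduced by Nualart and Pardoux \cite{NP}. It describes fluctuations of an
interface near a wall (see \cite{FO}, the monograph \cite{Z4} and, for recent
work, \cite{LLZ}). Zambotti \cite{Z1,Z2} showed that the solution is
reversible with respect to the three-dimensional Bessel bridge, and that
$\mu$ is carried by times at which $N(t)=1$. Dalang, Mueller and Zambotti
\cite{DMZ} proved that almost surely $N(t)\le4$ for all $t>0$, and that three
simultaneous zeros occur with positive probability. They left open whether
four zeros can occur. Four is the critical number: each contact has codimension
one, and the solution is H\"older continuous in time of any order below $1/4$.
Critical hitting problems for Gaussian fields were solved in \cite{DMX}, but
$u$ is not Gaussian.

Less is known for $m\ge2$. Bounebache \cite{B} constructed the solution when
$\partial D$ is smooth, proved that $\mu$ is again carried by times with a
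single contact, and asked for a counterpart of the results of \cite{DMZ}. We
know of no later work that decides either question. Even the finiteness of
$N(t)$ for all $t>0$ seems to be unknown for $m\ge2$. Results on systems with
spatially regular noise can be found in \cite{MSZ,SZ}.

We answer both questions. No regularity of $\partial D$ is required, and $D$
may be unbounded. We assume one of the following boundary conditions:
\begin{enumerate}
\item[(B1)] $a,b\in\mbox{Int}\,D$,
\item[(B2)] $m=1$, $D=[0,\infty)$ and $a=b=0$.
\end{enumerate}
The first is the one used in \cite{B} and the second is the one used in
\cite{NP}. Our main result (Theorem \ref{th4.4}) says that for every
$w\in\KK$, almost surely,
\begin{equation}
\label{eq1.3}
\max_{t>0}N(t)=3,\qquad
\dim\{t>0:N(t)=k\}=1-\frac k4,\quad k=1,2,3,
\end{equation}
where $\dim$ is the Hausdorff dimension. The same argument removes the
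borderline cases from the bound proved in \cite{DMZ} for equations with the
repulsive drift $cu^{-3}$ (Proposition \ref{prop4.6}).

The idea we start from is due to Klimsiak, Rozkosz and S\l omi\'nski
\cite{KRS}. They treat systems of parabolic variational inequalities with
time-dependent convex obstacles by comparing the penalized solution, along
the paths of a diffusion, with a solution of a linear equation that is
separated from the boundary of the obstacle. This controls the reaction
without any comparison principle. Earlier estimates of this type for reflected
forward and backward equations are found in \cite{T,GP}. If $v$ is the
stochastic convolution, then $u-v$ solves such a system with the obstacle
$D-v(t,x)$. We apply the separation argument on small parabolic rectangles,
with a margin equal to the size of $v$ on the rectangle. It shows that the
reaction moves the string by no more than a constant times the local size of
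the noise (Proposition \ref{prop3.4}). For the half-line the comparison
principle gives a one-sided bound which would serve the same purpose.

The rest of the proof is new also for the half-line. The noise is independent
of the initial state, so the local bound can be combined with an estimate for
the invariant measure without the logarithmic loss that a uniform modulus of
continuity would cause. We obtain that $k$ separated contacts occur before time
$t$ with probability $O(t^{k/4})$. For $k=4$ this means that such times are
isolated, and a classical property of reversible processes then shows that
there are none. The lower bounds in (\ref{eq1.3}) come from the second moment
method, in which we lift the string towards an interior point of $D$ and use
a Harnack inequality of the type introduced by Wang \cite{W}.

\section{Preliminaries}
\label{sec2}

We write $\langle\cdot,\cdot\rangle$ for the scalar product of $\BR^m$ and
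$\bar B(y,\varepsilon)$ for a closed ball. The space $\KK$ carries the
supremum norm $\|\cdot\|_{\infty}$, and $\|\cdot\|_H$ is the norm of
$H=L^2(0,1;\BR^m)$. The letters $C,c$ stand for positive constants which may
change from line to line.

\subsection{Convex sets}

Throughout the paper we fix $o\in D$ and $\rho>0$ such that
$\bar B(o,\rho)\subset D$. Let $\Pi$ be the projection onto $D$. Both $\Pi$
and $I-\Pi$ are nonexpansive, and $\langle z-y,\Pi z-z\rangle\le0$ for
$z\in\BR^m$, $y\in D$. Applying this at a suitable point of a ball we get the
separation inequality: if $\varepsilon\ge0$ and
$\bar B(y,\varepsilon)\subset D$, then
\begin{equation}
\label{eq2.1}
\langle z-y,\Pi z-z\rangle\le-\varepsilon|\Pi z-z|,\quad z\in\BR^m.
\end{equation}

Set $\delta(y)=\dist(y,\BR^m\setminus D)$. This function is $1$-Lipschitz on
$\BR^m$ and concave on $D$. For each $y\in D$, the set $D$ lies in a
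half-space whose boundary is at distance $\delta(y)$ from $y$. For a path $w$
and a compact interval $J$ we put $\delta_J(w)=\min_{x\in J}\delta(w(x))$.

Fix $y_0\in\partial D$ and let $\ee=o-y_0$. Suppose that $y\in D$,
$|y-y_0|\le\rho/4$ and $\theta\in[0,1]$. Then
$y+\theta\ee=(1-\theta)y+\theta(o+y-y_0)$, where $\delta(y)\le\rho/4$ and
$\delta(o+y-y_0)\ge3\rho/4$. By concavity,
\begin{equation}
\label{eq2.2}
y+\theta\ee\in D,\qquad \delta(y+\theta\ee)\ge\delta(y)+\theta\rho/2.
\end{equation}

\subsection{The heat equation}

Let $\LL=\frac{\partial}{\partial t}-\frac12\frac{\partial^2}{\partial x^2}$
and let $B$ be a real Brownian motion starting from $0$. Suppose that $\phi$
is continuous on $[0,T]\times[x_1,x_2]$, is of class $C^{1,2}$ on
$(0,T]\times(x_1,x_2)$, and satisfies $\LL\phi\le g$ with $g$ bounded. By
It\^o's formula,
\begin{equation}
\label{eq2.3}
\phi(t,x)\le E\Big(\phi(t-\tau,x+B_{\tau})
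+\int^{\tau}_0g(t-s,x+B_s)\,ds\Big),
\end{equation}
where $\tau$ is the minimum of $t$ and the exit time of $x+B$ from
$(x_1,x_2)$. When $[x_1,x_2]=[0,1]$, we denote the expectation of the integral
in (\ref{eq2.3}) by $\GG g(t,x)$. This is the Green potential of $g$.

For $w\in\KK$ let $U(t,x)=Ew(x+B_{\tau})$, with $[x_1,x_2]=[0,1]$. Then
$\LL U=0$, the function $U$ has the initial and boundary values prescribed in
(\ref{eq1.1}), it takes values in $D$, and $|U-o|\le\|w-o\|_{\infty}$. Put
$c_0=P(\sup_{s\le1}|B_s|<1)$. Since $\delta$ is concave and nonnegative on $D$,
\begin{equation}
\label{eq2.4}
\delta(U(s,x))\ge c_0\,\delta_{[x-r,x+r]}(w),\quad s\le r^2,\quad
x\in[r,1-r].
\end{equation}

The white noise is given on a filtered probability space satisfying the usual
conditions, and its increments after time $t$ are independent of $\FF_t$. By
$v$ we denote the solution of $\LL v=\dot W$ with zero initial and boundary
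values. It is a Gaussian field with locally H\"older continuous paths, and
$E|v(t,x)-v(s,y)|^2\le C(|t-s|^{1/2}+|x-y|)$ (see \cite[Chapter 3]{Wa}). By
rescaling and Kolmogorov's criterion, for $q\ge1$, $r\le1$ and every interval
$J\subset[0,1]$ of length at most $r$,
\begin{equation}
\label{eq2.5}
E\sup_{[0,r^2]\times J}|v|^q\le C_qr^{q/2}.
\end{equation}

\subsection{Brownian bridges in a convex set}
\label{sec2.3}

Let $\BW$ be the law of the Brownian bridge from $a$ to $b$ on $[0,1]$. Under
(B1) we have $\BW(\KK)>0$, and we set $\nu=\BW(\cdot\,|\KK)$. Under (B2),
$\nu$ is the law of the three-dimensional Bessel bridge from $0$ to $0$. We
use two properties of $\nu$.

First, let $\ell\in(0,1/2)$ and let $\BW_{\lambda}$ denote the measure of an
$m$-dimensional Brownian motion started at time $\ell$ with initial measure
$\lambda$. There is a finite measure $\lambda$ on $D$ such that
\begin{equation}
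\label{eq2.6}
\nu(A)\le\BW_{\lambda}\big(A\cap\{w([\ell,1-\ell])\subset D\}\big)
\end{equation}
for all events $A$ depending on $w|_{[\ell,1-\ell]}$. Under (B1) this holds
because on $[0,1-\ell]$ the bridge has a bounded density with respect to
Brownian motion. Under (B2), the law of $w|_{[\ell,1-\ell]}$ has density
$C\psi(w(\ell))\psi(w(1-\ell))$ with respect to Brownian motion started from
Lebesgue measure and killed at $0$, where $\psi(y)=ye^{-y^2/(2\ell)}$ is
bounded and integrable on $[0,\infty)$.

Second, given $w$ outside $(\ell,1-\ell)$, the remaining piece is a Brownian
bridge conditioned to stay in $D$. Therefore, by the Cameron--Martin theorem,
for $h\in C^2_c((0,1);\BR^m)$ and Borel $F\ge0$ vanishing outside $\KK$,
\begin{equation}
\label{eq2.7}
\int F(w+h)\,\nu(dw)=\int F(w)\fch_{\KK}(w-h)\Lambda_h(w)\,\nu(dw),
\end{equation}
where
\[
\Lambda_h(w)=\exp\Big(-\int^1_0\langle h'',w\rangle\,dx
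-\frac12\|h'\|^2_H\Big).
\]

The following notation will be used until the end of the paper. Let
$I_1,\dots,I_k$ be disjoint nondegenerate compact subintervals of $(0,1)$.
Choose $\ell>0$ so small that their closed $2\ell$-neighborhoods are disjoint
and contained in $I_0=[\ell,1-\ell]$. For $r\le\ell$ let $\JJ_i$ be the family
of nonempty sets $J=I_i\cap[jr,(j+1)r]$, $j=0,1,\dots$, which we call cells.
Let $J^*$ be the closed $r$-neighborhood of $J$. For $M\ge1$ set
\[
S_i(M)=S_i(M,r,w)=\#\{J\in\JJ_i:\delta_{J^*}(w)\le Mr^{1/2}\}.
\]

\begin{lemma}
\label{lem2.1}
For every $q\ge1$ there is $C$ such that for all $r\le\ell$ and
$M_1,\dots,M_k\ge1$,
\[
\int\prod^k_{i=1}S_i(M_i)^q\,d\nu\le Cr^{k/2}\prod^k_{i=1}M_i^{2q+1}.
\]
\end{lemma}
\begin{proof}
Fix $i$. Let $[\alpha_i,\alpha'_i]$ be the $\ell$-neighborhood of $I_i$ and let
$\varepsilon=M_ir^{1/2}$. Define
\[
\sigma_1=\inf\{x\ge\alpha_i:\delta(w(x))\le\varepsilon\},\quad
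\sigma_{j+1}=\inf\{x\ge\sigma_j+\varepsilon^2:\delta(w(x))\le\varepsilon\},
\]
and let $L_i$ be the number of $j$ with $\sigma_j\le\alpha'_i$. The $L_i$
intervals $[\sigma_j,\sigma_j+\varepsilon^2]$ cover the part of
$[\alpha_i,\alpha'_i]$ on which $\delta(w)\le\varepsilon$. Each of them meets at
most $M_i^2+4$ of the sets $J^*$. Hence $S_i(M_i)\le5M_i^2L_i$.

Consider a Brownian motion starting from a point $y\in D$ with
$\delta(y)\le\varepsilon$. Enclosing $D$ in a half-space and using the
reflection principle, we see that it stays in $D$ for time $s$ with probability
at most $P(|B_1|\le\varepsilon/\sqrt s)$. This is $p_0:=P(|B_1|\le1)<1$ for
$s=\varepsilon^2$, and it is at most $\varepsilon/\sqrt{\ell}$ for $s=\ell$.
Now start the Brownian motion at time $\alpha_i$ from any point, and let $A_i$
be the event that it stays in $D$ on $[\alpha_i,\alpha'_i+\ell]$. By the strong
Markov property at $\sigma_1,\dots,\sigma_j$,
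\[
P(L_i\ge j,\,A_i)\le p_0^{j-1}\varepsilon/\sqrt{\ell}.
\]
So $E(L_i^q\fch_{A_i})\le CM_ir^{1/2}$, uniformly in the starting point. The
intervals $[\alpha_i,\alpha'_i+\ell]$ are disjoint, so the lemma follows from
(\ref{eq2.6}) and the Markov property at the points $\alpha_i$.
\end{proof}

\section{Solutions of the reflected equation}
\label{sec3}

Existence and uniqueness are known for the half-line \cite{NP} and for smooth
domains \cite{B}. Since we allow any convex set and need the approximation by
penalization, we include the short proofs. They follow the scheme of
\cite{KRS}.

\begin{definition}
\label{def3.1}
A solution with initial value $w\in\KK$ is a pair $(u,\mu)$ such that almost
surely
\begin{enumerate}
\item[(a)] $u:[0,\infty)\times[0,1]\rightarrow D$ is continuous and adapted,
and $\mu$ is an $\BR^m$-valued Radon measure on $Q$,
\item[(b)] $\LL(u-v)=\mu$ in the sense of distributions on $Q$, and $u$ has the
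initial and boundary values given in (\ref{eq1.1}),
\item[(c)] for every continuous $h:Q\rightarrow D$ the measure
$\langle u-h,\mu\rangle$ is nonpositive.
\end{enumerate}
\end{definition}

Condition (c) is satisfied when $\mu$ is carried by $\{u\in\partial D\}$ and
points along inward normals, as it does in \cite{B,NP}.

\begin{proposition}
\label{prop3.2}
There is at most one solution with a given initial value.
\end{proposition}
\begin{proof}
Let $(u,\mu)$, $(u',\mu')$ be solutions, and put $z=u-u'$, $\eta=\mu-\mu'$.
Their space-time mollifications satisfy
$\LL|z^{\varepsilon}|^2\le2\langle z^{\varepsilon},\eta^{\varepsilon}\rangle$
locally in $Q$. Since $z$ is continuous, we may let $\varepsilon\rightarrow0$.
By (c) we obtain $\LL|z|^2\le2\langle z,\eta\rangle\le0$ in the sense of
distributions. The function $|z|^2$ vanishes on the parabolic boundary, so
$z=0$ by the maximum principle. Then $\eta=0$ by (b).
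\end{proof}

The penalized solution is $u_n=U+v+z_n$, where $z_n$ has zero initial and
boundary values and
\begin{equation}
\label{eq3.1}
\LL z_n=\mu_n,\qquad \mu_n=n(\Pi u_n-u_n).
\end{equation}
The nonlinearity is Lipschitz, so (\ref{eq3.1}) has a unique continuous
solution for each path of $v$. It is of class $C^{1,2}$ in $Q$, because $\mu_n$
is locally H\"older continuous there.

\begin{proposition}
\label{prop3.3}
For every $w\in\KK$ there is a solution $(u,\mu)$, and almost surely
$u_n\rightarrow u$ uniformly on $[0,T]\times[0,1]$ for every $T>0$.
\end{proposition}
\begin{proof}
We argue pathwise on $[0,T]\times[0,1]$. For $\varepsilon\le\rho/2$ choose a
smooth $v^{\varepsilon}$ with $|v-v^{\varepsilon}|\le\varepsilon$. Put
$C_{\varepsilon}=\sup|\LL v^{\varepsilon}|$ and $Y=U+v^{\varepsilon}+z_n$.
Then $Y-o=u_n-(o+v-v^{\varepsilon})$ and
$\bar B(o+v-v^{\varepsilon},\rho/2)\subset D$. By (\ref{eq2.1}),
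\[
\LL|Y-o|^2\le2\langle Y-o,\mu_n+\LL v^{\varepsilon}\rangle
\le-\rho|\mu_n|+|Y-o|^2+C^2_{\varepsilon}.
\]
On the parabolic boundary $Y$ does not depend on $n$. Applying (\ref{eq2.3})
to $e^{-t}|Y-o|^2$ we therefore get
\begin{equation}
\label{eq3.2}
\sup_n\sup_{[0,T]\times[0,1]}\GG|\mu_n|<\infty.
\end{equation}

Next, $\dist(Y,D)\le\varepsilon$ on the parabolic boundary. Suppose that
$M=\max\dist(Y,D)$ exceeds $\varepsilon$. Let $(t_0,x_0)$ be a maximum point
and let $\xi=M^{-1}(Y-\Pi Y)(t_0,x_0)$. The function
$\langle\xi,Y-\Pi Y(t_0,x_0)\rangle$ is bounded above by $\dist(Y,D)$ and
equals $M$ at $(t_0,x_0)$, so it too has a maximum there. Since $I-\Pi$ is
nonexpansive, at this point
\[
0\le\langle\xi,\LL Y\rangle\le C_{\varepsilon}-n\langle\xi,u_n-\Pi u_n\rangle
\le C_{\varepsilon}-n(M-\varepsilon).
\]
Thus in all cases
$d_n:=\sup\dist(u_n,D)\le2\varepsilon+C_{\varepsilon}/n$, and hence
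$d_n\rightarrow0$.

By (\ref{eq2.1}) with $y=\Pi u_l$ we have
$\langle u_n-u_l,\mu_n\rangle\le d_l|\mu_n|$. Consequently
$\LL|u_n-u_l|^2\le2d_l|\mu_n|+2d_n|\mu_l|$, and (\ref{eq2.3}), (\ref{eq3.2})
show that $(u_n)$ converges uniformly. The limit $u$ takes values in $D$. The
Green function is strictly positive and $T$ is arbitrary, so by (\ref{eq3.2})
the measures $\mu_n$ are bounded on compact subsets of $Q$. They therefore
converge vaguely to $\mu=\LL(u-v)$. Condition (c) follows by passing to the
limit in $\langle u_n-h,\mu_n\rangle\le0$.
\end{proof}

The next result is the local form of the separation estimate.

\begin{proposition}
\label{prop3.4}
Let $\|w-o\|_{\infty}\le R$ and $r\le1$. For $x\in[0,1]$ and $l\ge0$ put
\[
V(x,l)=\sup\{|v(s,y)|:s\le r^2,\ y\in[0,1],\ |y-x|\le lr\}.
\]
On the event $\{\sup_{[0,r^2]\times[0,1]}|v|\le\rho\}$ we have
\begin{equation}
\label{eq3.3}
|u(s,x)-U(s,x)|\le\Big(1+\frac{4R}{\rho}\Big)\sum^{\infty}_{j=1}2^{-j}V(x,4j),
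\quad s\le r^2,\quad x\in[0,1].
\end{equation}
\end{proposition}
\begin{proof}
Fix $x$ and $n$, and define $Z(l)$ in the same way as $V(x,l)$ with $z_n$ in
place of $v$. Given $l\ge0$, let $\theta=V(x,l+4)/\rho\in[0,1]$ and
\[
u_*=(1-\theta)U+\theta o.
\]
Then $\LL u_*=0$ and $\bar B(u_*,\theta\rho)\subset D$. Hence $u_*+v\in D$ on
the rectangle
\[
\{(s,y):s\le r^2,\ y\in[0,1],\ |y-x|\le(l+4)r\}.
\]
The function $Y=u_n-(u_*+v)=z_n+\theta(U-o)$ satisfies $\LL Y=\mu_n$, and
$\langle Y,\mu_n\rangle\le0$ on this rectangle by (\ref{eq2.1}). By convexity,
$\LL(\eta+|Y|^2)^{1/2}\le0$ there for every $\eta>0$. So (\ref{eq2.3}) holds
on the rectangle for $\phi=|Y|$ and $g=0$.

We use it at a point $(s,y)$ with $|y-x|\le lr$. At the exit point,
$|Y|\le\theta R+|z_n|$. Moreover, $z_n$ vanishes at the exit point unless the
Brownian motion has moved by at least $4r$ within time $r^2$, and by Doob's
inequality this has probability at most $1/16$. Thus
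$|Y(s,y)|\le\theta R+\frac12Z(l+4)$, which gives
\[
Z(l)\le\frac{2R}{\rho}V(x,l+4)+\frac12Z(l+4).
\]
Since $Z$ is bounded, iteration yields
$Z(0)\le\frac{4R}{\rho}\sum_{j\ge1}2^{-j}V(x,4j)$. Also
$|v(s,x)|\le\sum_{j\ge1}2^{-j}V(x,4j)$. This proves (\ref{eq3.3}) for $u_n$,
and we let $n\rightarrow\infty$.
\end{proof}

Put $X_t=u(t,\cdot)$. By Proposition \ref{prop3.3}, $u$ is a measurable
function of the initial value and the noise. By Proposition \ref{prop3.2},
$X_{t+\cdot}$ is the solution with initial value $X_t$ driven by the shifted
noise. Hence $X$ is a continuous $(\FF_t)$-Markov process in $\KK$. We write
$P_w$ for its law when $X_0=w$, $P_{\nu}$ for its law when $X_0$ is
$\FF_0$-measurable with distribution $\nu$, and $(p_t)$ for its semigroup.

\begin{proposition}
\label{prop3.5}
Assume \mbox{\rm(B1)} or \mbox{\rm(B2)}.
\begin{enumerate}
\item[\rm(i)] Under $P_{\nu}$ the process $X$ is stationary, and
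$(X_{T-t})_{t\le T}$ has the same law as $(X_t)_{t\le T}$.
\item[\rm(ii)] For $t>0$, $w,w'\in\KK$ and Borel $F\ge0$,
\begin{equation}
\label{eq3.4}
(p_tF(w))^2\le p_t(F^2)(w')\exp(\|w-w'\|^2_H/t).
\end{equation}
\item[\rm(iii)] For $t>0$ and $w\in\KK$ the law of $X_t$ under $P_w$ is
absolutely continuous with respect to $\nu$. The chain $(X_j)_{j\in\BN}$ is
ergodic under $P_{\nu}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Under (B2), assertion (i) is the main result of \cite{Z1}. Assume (B1). The
penalized equation, considered for all continuous initial paths from $a$ to
$b$, is a gradient system. It is reversible with respect to the probability
measure $\nu_n$ proportional to
$\exp(-n\int^1_0\dist(w(x),D)^2\,dx)\,\BW(dw)$ (see \cite{F} or
\cite[Section 3]{B}). By dominated convergence, $\nu_n\rightarrow\nu$ in total
variation. So the laws of $u_n$ started from $\nu_n$ and from $\nu$ are
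asymptotically equal in total variation, and (i) follows from Proposition
\ref{prop3.3}.

For (ii) we use coupling by change of measure, as in \cite{ATW}; for the
half-line see \cite{Zh}. Let $u_n$ start from $w'$. Let $\tilde u$ start from
$w$ and solve the penalized equation on $[0,t)$ with the same noise and the
additional drift $\xi_s=(u_n(s)-\tilde u(s))/(t-s)$. The map $I-\Pi$ is
monotone, so
\[
\frac{d}{ds}\|u_n-\tilde u\|^2_H\le-\frac{2}{t-s}\|u_n-\tilde u\|^2_H.
\]
Hence $\|u_n(s)-\tilde u(s)\|_H\le(1-s/t)\|w-w'\|_H$ and
$\|\xi_s\|_H\le\|w-w'\|_H/t$. The Girsanov density $\Theta$ which removes the
drift $\xi$ satisfies $E\Theta^2\le\exp(\|w-w'\|^2_H/t)$. Under
$\Theta\cdot P$ the field $\tilde u$ is the penalized solution started from $w$,
and $\tilde u(t)=u_n(t)$. The Cauchy--Schwarz inequality gives (\ref{eq3.4})
for the penalized equation. For bounded continuous $F$ we let
$n\rightarrow\infty$. The general case follows by approximating $F$ in $L^2$
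of the sum of the two transition probabilities.

If $\nu(A)=0$, then $p_t\fch_A(w')=0$ for some $w'$ by invariance, and hence
$p_t\fch_A\equiv0$ by (\ref{eq3.4}). If $p_1\fch_A=\fch_A$ $\nu$-a.e., then
(\ref{eq3.4}) forces $\nu(A)\in\{0,1\}$. This proves (iii).
\end{proof}

\section{Contact points}
\label{sec4}

In this section (B1) or (B2) is in force. For intervals $I_1,\dots,I_k$ as in
Section \ref{sec2.3} we set
\[
\Gamma=\{w\in\KK:\delta_{I_i}(w)=0,\ i=1,\dots,k\},\qquad
\ZZ=\{t\ge0:X_t\in\Gamma\}.
\]
Both sets are closed. We have $N(t)\ge k$ if and only if $t\in\ZZ$ for some
choice of $k$ intervals with rational endpoints.

\begin{proposition}
\label{prop4.1}
For every $R>0$ there is $C$ such that
\[
P_{\nu}\big(\|X_0-o\|_{\infty}\le R,\ \ZZ\cap[0,t]\neq\emptyset\big)
\le Ct^{k/4},\quad t\le\ell^2.
\]
\end{proposition}
\begin{proof}
Let $r=\sqrt t$. By (\ref{eq2.5}) with $q=k+2$, the event
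$\{\sup_{[0,r^2]\times[0,1]}|v|>\rho\}$ has probability at most $Cr^{k/2}$, so
we may discard it. For a cell $J$ put
\[
\Xi_J=1+\frac{1+4R/\rho}{c_0\,r^{1/2}}\sum^{\infty}_{j=1}2^{-j}
\sup_{x\in J}V(x,4j).
\]
The $j$-th supremum involves an interval of length at most $(8j+1)r$. Hence, by
(\ref{eq2.5}), each moment of $\Xi_J$ is bounded uniformly in $J$ and $r$. By
the Chebyshev and H\"older inequalities, for any cells $J_i\in\JJ_i$ and
integers $l_i\ge1$,
\begin{equation}
\label{eq4.1}
P\big(\Xi_{J_i}\ge2^{l_i-1},\ i=1,\dots,k\big)\le C\prod^k_{i=1}2^{-4l_i}.
\end{equation}

Suppose that $\|X_0-o\|_{\infty}\le R$ and that $u(s,x)\in\partial D$ for some
$s\le r^2$, $x\in J$. Then $\delta(U(s,x))\le|u(s,x)-U(s,x)|$, so (\ref{eq2.4})
and (\ref{eq3.3}) give $\delta_{J^*}(X_0)\le\Xi_Jr^{1/2}$. Therefore, on the
event under consideration there are cells $J_i\in\JJ_i$ and integers $l_i\ge1$
such that
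\[
\Xi_{J_i}\ge2^{l_i-1},\qquad\delta_{J_i^*}(X_0)\le2^{l_i}r^{1/2},\quad
i=1,\dots,k.
\]
The variables $\Xi_J$ depend only on the noise, which is independent of $X_0$.
We sum over the cells and use (\ref{eq4.1}) and Lemma \ref{lem2.1} with $q=1$.
This bounds the probability by
\[
C\sum_{l_1,\dots,l_k\ge1}\ \prod^k_{i=1}2^{-4l_i}
\int\prod^k_{i=1}S_i(2^{l_i})\,d\nu
\le Cr^{k/2}\sum_{l_1,\dots,l_k\ge1}\ \prod^k_{i=1}2^{-l_i}=Ct^{k/4}.
\qedhere
\]
\end{proof}

The next lemma is a case of the classical fact that a symmetric Markov process
does not hit semipolar sets (see \cite[Section 4.1]{FOT}). The state space
$\KK$ is not locally compact, so we give a direct proof.

\begin{lemma}
\label{lem4.2}
If $P_{\nu}$-a.s. $\ZZ\cap[0,T]$ is finite for every $T$, then $P_{\nu}$-a.s.
$\ZZ$ is empty.
\end{lemma}
\begin{proof}
By stationarity and Fubini's theorem, $\nu(\Gamma)=0$. So almost surely $\ZZ$
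contains no rational number. Let $\tau_s=\inf(\ZZ\cap[s,\infty))$ and
$\psi(w)=E_we^{-\tau_0}$. Below, all martingales are taken c\`adl\`ag, and
$s,t$ are rational.

Fix $s$ and put $M_t=E_{\nu}(e^{-\tau_s}|\FF_t)$. By the Markov property,
$M_t=e^{-t}\psi(X_t)$ on $\{s\le t<\tau_s\}$. The stopping times
$\sigma_n=\inf\{t'\ge s:\dist(X_{t'},\Gamma)\le1/n\}$ increase to $\tau_s$. They
are strictly smaller than $\tau_s$ on $\{\tau_s<\infty\}$, because $X$ is
continuous and $X_s\notin\Gamma$. As $\tau_s$ is measurable with respect to
$\bigvee_n\FF_{\sigma_n}$, we have $M_{\sigma_n}\rightarrow e^{-\tau_s}$. Thus
$M_{\tau_s-}=e^{-\tau_s}$ on $\{\tau_s<\infty\}$. Every point of $\ZZ$ equals
$\tau_s$ for some $s$. Hence almost surely
\[
\lim_{t\uparrow\sigma}\psi(X_t)=1\quad\mbox{for all }\sigma\in\ZZ.
\]
Reversing time on $[0,T]$ for $T\in\BN$ (Proposition \ref{prop3.5}(i)), we also
obtain that almost surely
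\begin{equation}
\label{eq4.2}
\lim_{t\downarrow\sigma}\psi(X_t)=1\quad\mbox{for all }\sigma\in\ZZ.
\end{equation}

Let $\tau=\tau_0$ and $\tau'=\inf(\ZZ\cap(\tau,\infty))$. By assumption,
$\tau'>\tau$ on $\{\tau<\infty\}$. The martingale
$M'_t=E_{\nu}(e^{-\tau'}|\FF_t)$ equals $e^{-t}\psi(X_t)$ on
$\{\tau<t<\tau'\}$. By right-continuity and (\ref{eq4.2}),
$M'_{\tau}=e^{-\tau}$ on $\{\tau<\infty\}$. Optional stopping now gives
$E_{\nu}(e^{-\tau}-e^{-\tau'};\tau<\infty)=0$. The integrand is strictly
positive, so $P_{\nu}(\tau<\infty)=0$.
\end{proof}

We turn to the lower bound.

\begin{proposition}
\label{prop4.3}
If $k\le3$ and $0<\gamma<1-k/4$, then
$P_{\nu}(\dim(\ZZ\cap[0,1])\ge\gamma)>0$.
\end{proposition}
\begin{proof}
Let $y_0,\ee$ be as in (\ref{eq2.2}). Put
$\BB=\{w\in\KK:|w-y_0|\le\rho/4\mbox{ on }I_0\}$ and
\[
\Gamma_{\varepsilon}=\{w\in\BB:\delta_{I_i}(w)\le\varepsilon,\ i=1,\dots,k\},
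\qquad g_{\varepsilon}=\varepsilon^{-k}\fch_{\Gamma_{\varepsilon}}.
\]
We write $\|\cdot\|_q$ for the norm of $L^q(\nu)$.

\smallskip
{\em Step 1.} We show that for all small $\varepsilon$,
\begin{equation}
\label{eq4.3}
\int g_{\varepsilon}\,d\nu\ge c.
\end{equation}
Note that $|\ee|\ge\rho$. Let $\eta=\rho/(8|\ee|)$ and
\[
\AAA=\{w\in\KK:|w-y_0-\eta\ee|\le\eta\rho/2\mbox{ on }I_0\}.
\]
Since $\delta(y_0+\eta\ee)\ge\eta\rho$, we have $\nu(\AAA)>0$, and
$\delta_{I_0}(w)\ge\eta\rho/2$ for $w\in\AAA$. Choose smooth functions
$\chi_i\ge0$ supported in $I_i$ with $\max\chi_i=1$, and let
$h_{\theta}=\sum_i\theta_i\chi_i\ee$ for $\theta\in[0,2\eta]^k$. If $w\in\AAA$,
then $|w-h_{\theta}-y_0|\le\eta|\ee|+\eta\rho/2\le\rho/4$ on $I_0$.

An inward unit normal ${\bf n}$ at $y_0$ satisfies
$\langle\ee,{\bf n}\rangle\ge\rho$. So at a point $x$ with $\chi_i(x)=1$ we have
$\langle w(x)-2\eta\ee-y_0,{\bf n}\rangle\le-\eta\rho/2$, and thus
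$w(x)-2\eta\ee\notin D$. Hence there is a smallest $\theta^*_i\le2\eta$ with
$\delta_{I_i}(w-\theta^*_i\chi_i\ee)=0$, and
$\theta^*_i\ge\eta\rho/(2|\ee|)$. For $\varepsilon\le\eta\rho/2$ it follows that
$w-h_{\theta}\in\Gamma_{\varepsilon}$ whenever
$\theta_i\in[\theta^*_i-\varepsilon/|\ee|,\theta^*_i]$ for all $i$.

We have $\Lambda_{h_{\theta}}\ge c$ on $\AAA$. Applying (\ref{eq2.7}) with
$F(w)=\fch_{\AAA}(w)\fch_{\Gamma_{\varepsilon}}(w-h_{\theta})$ gives
\[
\nu(\Gamma_{\varepsilon})\ge
c\int_{\AAA}\fch_{\Gamma_{\varepsilon}}(w-h_{\theta})\,\nu(dw).
\]
Integrating over $\theta\in[0,2\eta]^k$ we obtain (\ref{eq4.3}).

\smallskip
{\em Step 2.} We show that for every $\kappa>0$ there is $C$ such that
\begin{equation}
\label{eq4.4}
\|p_tg_{\varepsilon}\|^2_2\le Ct^{-k/4-\kappa},\quad 0<t\le1,\quad
\varepsilon^2\le\ell.
\end{equation}
Lemma \ref{lem2.1} with $r=\varepsilon^2$ and $M_i=1$ gives
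$\|g_{\varepsilon}\|^2_2\le C\varepsilon^{-k}$, which settles the case
$t\le\varepsilon^4$. Since $p_t$ is a contraction, it remains to consider
$t=r^2$ with $\varepsilon^2\le r\le\ell$.

For each cell $J$ choose a smooth function $0\le\chi_J\le1$ which equals $1$ on
$J$, vanishes outside $J^*$ and satisfies $|\chi_J''|\le Cr^{-2}$. For
${\bf J}=(J_1,\dots,J_k)$ with $J_i\in\JJ_i$, and $\theta\in[0,r^{1/2}]^k$, set
\[
h_{{\bf J},\theta}=\sum^k_{i=1}\theta_i\chi_{J_i}\ee,\qquad
\Gamma_{\bf J}=\{w\in\BB:\delta_{J_i}(w)\le\varepsilon,\ i=1,\dots,k\}.
\]
The sets $\Gamma_{\bf J}$ cover $\Gamma_{\varepsilon}$. By (\ref{eq2.2}),
$w+h_{{\bf J},\theta}\in\KK$ for $w\in\BB$. Moreover,
$\|h_{{\bf J},\theta}\|^2_H\le3k|\ee|^2t$. Let $F\ge0$ be bounded and put
$\Phi=(p_t(F^2))^{1/2}$, so that $\|\Phi\|_2=\|F\|_2$. By (\ref{eq3.4}),
$p_tF(w)\le C\Phi(w+h_{{\bf J},\theta})$ for $w\in\BB$. Averaging over $\theta$
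and using (\ref{eq2.7}) we get
\begin{equation}
\label{eq4.5}
\int g_{\varepsilon}\,p_tF\,d\nu\le\frac{C}{\varepsilon^kr^{k/2}}
\sum_{\bf J}\int\Phi(w)\int_{[0,r^{1/2}]^k}
\fch_{\Gamma_{\bf J}}(w-h_{{\bf J},\theta})
\Lambda_{h_{{\bf J},\theta}}(w)\,d\theta\,\nu(dw).
\end{equation}

Fix $w$ and ${\bf J}$. Suppose that $w-h_{{\bf J},\theta}$ and
$w-h_{{\bf J},\theta'}$ both belong to $\Gamma_{\bf J}$, and that
$\theta_i<\theta'_i$. On $J_i$ the first path is the second one shifted by
$(\theta'_i-\theta_i)\ee$. So (\ref{eq2.2}) gives
$(\theta'_i-\theta_i)\rho/2\le\varepsilon$. Thus the set of $\theta$ which
contribute to (\ref{eq4.5}) has measure at most $(2\varepsilon/\rho)^k$. It is
empty unless $\delta_{J_i}(w)\le Mr^{1/2}$ for all $i$, where $M=1+|\ee|$.

Since $\int\chi''_J\,dx=0$, we also have
\[
\Lambda_{h_{{\bf J},\theta}}(w)\le\Lambda^*(w):=
\exp\Big(Cr^{-1/2}\max_J\sup_{x,y\in J^*}|w(x)-w(y)|\Big),
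\]
the maximum being taken over all cells. There are at most $C/r$ cells, so
(\ref{eq2.6}) and Brownian scaling give $\|\Lambda^*\|_q\le C_qr^{-1/q}$ for
every $q<\infty$. Let $q>2$ and $1/q+1/q'=1/2$. By (\ref{eq4.5}), H\"older's
inequality and Lemma \ref{lem2.1},
\[
\int g_{\varepsilon}\,p_tF\,d\nu
\le Cr^{-k/2}\|F\|_2\|\Lambda^*\|_q\Big\|\prod^k_{i=1}S_i(M)\Big\|_{q'}
\le C\|F\|_2\,r^{-k/4-(k+2)/(2q)}.
\]
The operator $p_t$ is symmetric in $L^2(\nu)$. Taking $F=p_tg_{\varepsilon}$
and $q$ large we obtain (\ref{eq4.4}).

\smallskip
{\em Step 3.} Consider the random measures
$\lambda_{\varepsilon}(dt)=g_{\varepsilon}(X_t)\,dt$ on $[0,1]$ and their
energies
\[
{\cal E}_{\varepsilon}=\iint|t-s|^{-\gamma}\,\lambda_{\varepsilon}(ds)\,
\lambda_{\varepsilon}(dt)\ge\lambda_{\varepsilon}([0,1])^2.
\]
By (\ref{eq4.3}), $E_{\nu}\lambda_{\varepsilon}([0,1])\ge c$. By symmetry,
$E_{\nu}(g_{\varepsilon}(X_s)g_{\varepsilon}(X_t))
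=\|p_{|t-s|/2}\,g_{\varepsilon}\|^2_2$. So (\ref{eq4.4}) with
$\kappa<1-k/4-\gamma$ gives $E_{\nu}{\cal E}_{\varepsilon}\le C$. By the
Paley--Zygmund and Chebyshev inequalities there are $L,c'>0$ such that for all
small $\varepsilon$,
\[
P_{\nu}\big(\lambda_{\varepsilon}([0,1])\ge c/2,\ {\cal E}_{\varepsilon}\le L
\big)\ge c'.
\]
With probability at least $c'$ this event occurs for infinitely many
$\varepsilon=1/n$. Along such $n$ we take a weak limit point of
$\lambda_{1/n}$. It is nonzero and has finite $\gamma$-energy. It is carried by
$\ZZ$, because the functions $t\mapsto\delta_{I_i}(X_t)$ are continuous and do
not exceed $\varepsilon$ on the support of $\lambda_{\varepsilon}$. By
Frostman's energy criterion, $\dim(\ZZ\cap[0,1])\ge\gamma$.
\end{proof}

\begin{theorem}
\label{th4.4}
Let $D\neq\BR^m$ be a closed convex set with nonempty interior, and assume
\mbox{\rm(B1)} or \mbox{\rm(B2)}. For every $w\in\KK$ the following assertions
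hold $P_w$-a.s.
\begin{enumerate}
\item[\rm(i)] $N(t)\le3$ for all $t>0$.
\item[\rm(ii)] For $k=1,2,3$ the set $\{t>0:N(t)=k\}$ has Hausdorff dimension
$1-k/4$, and its Hausdorff measure of order $1-k/4$ is $\sigma$-finite. In
particular, there are times at which $N(t)=3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $k\le4$, intervals $I_1,\dots,I_k$ and $T\in\BN$. Let $H_n$ be the number of
intervals $[j/n,(j+1)/n]\subset[0,T]$ which meet $\ZZ$, and let
$\Omega_R=\{\sup_{t\le T}\|X_t-o\|_{\infty}\le R\}$. By stationarity and
Proposition \ref{prop4.1}, for large $n$ we have
\[
E_{\nu}(H_n\fch_{\Omega_R})\le CTn^{1-k/4}.
\]
The events $\Omega_R$ exhaust the probability space, so by Fatou's lemma
\[
\liminf_{n\rightarrow\infty}n^{k/4-1}H_n<\infty,\quad P_{\nu}\mbox{-a.s.}
\]
Hence $\ZZ\cap[0,T]$ has finite Hausdorff measure of order $1-k/4$. For $k=4$
this means that $\ZZ\cap[0,T]$ is finite, and then $\ZZ=\emptyset$
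$P_{\nu}$-a.s. by Lemma \ref{lem4.2}. By the Markov property and Proposition
\ref{prop3.5}(iii), the same conclusions hold $P_w$-a.s. for $\ZZ\cap[s,T]$ with
any $s>0$. We take the union over rational $s$, over $T$, and over intervals
with rational endpoints. This proves (i), and shows that $\{t>0:N(t)\ge k\}$ has
$\sigma$-finite Hausdorff measure of order $1-k/4$.

Now let $k\le3$ and $0<\gamma<1-k/4$. Put
$A_j=\{\dim(\ZZ\cap[j,j+1])\ge\gamma\}$ and $g(w)=P_w(A_0)$. By Proposition
\ref{prop4.3}, $\int g\,d\nu>0$. By the ergodic theorem,
\[
\sum_jP_{\nu}(A_j|\FF_j)=\sum_jg(X_j)=\infty,\quad P_{\nu}\mbox{-a.s.}
\]
Since $A_j\in\FF_{j+1}$, the conditional Borel--Cantelli lemma shows that
infinitely many $A_j$ occur $P_{\nu}$-a.s. By Proposition \ref{prop3.5}(iii) the
same is true $P_w$-a.s. Letting $\gamma\uparrow1-k/4$ we get
$\dim\{t>0:N(t)\ge k\}=1-k/4$. The set $\{t>0:N(t)\ge k+1\}$ is either empty or
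of smaller dimension, which proves (ii).
\end{proof}

\begin{remark}
Suppose that a drift $f(t,x,u)$ with bounded Borel $f$ is added to the
right-hand side of (\ref{eq1.1}). By Girsanov's theorem and Proposition
\ref{prop3.2}, on each bounded time interval the law of any solution is
equivalent to $P_w$. Hence assertion (i) and the upper bounds in (ii) remain
true, and three simultaneous contacts occur with positive probability.
\end{remark}

The upper bound in \cite{DMZ} also covers the equation
\begin{equation}
\label{eq4.6}
\LL u=\frac{(\beta-1)(\beta-3)}{8u^3}+\dot W,\quad u\ge0,\quad
u(t,0)=u(t,1)=a\ge0,
\end{equation}
where $\beta>3$. We recall from \cite{Z3} (see also \cite{DMZ,Z4}) that for
every continuous nonnegative initial path with these boundary values,
(\ref{eq4.6}) has a unique continuous solution with $u^{-3}$ locally integrable.
The process $X_t=u(t,\cdot)$ is Markov and reversible with respect to the law
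$\nu$ of the $\beta$-dimensional Bessel bridge from $a$ to $a$, and its
transition probabilities are absolutely continuous with respect to $\nu$. It is
proved in \cite{DMZ} that the number $N(t)$ of zeros in $(0,1)$ never exceeds
$4/(\beta-2)$. The next result excludes equality, which was possible for
$\beta=10/3$, $4$ and $6$. The Gaussian counterpart of the case $\beta=6$ is in
\cite{DMX}.

\begin{proposition}
\label{prop4.6}
For the solution of \mbox{\rm(\ref{eq4.6})}, almost surely $N(t)<4/(\beta-2)$
for all $t>0$.
\end{proposition}
\begin{proof}
Take $D=[0,\infty)$. The drift is positive, so $u\ge U+v$ by the maximum
principle. Thus $U\le|v|$ at every zero of $u$, and this replaces Proposition
\ref{prop3.4}.

We next replace Lemma \ref{lem2.1}. A $\beta$-dimensional Bessel process $Y$
started from $y$ enters $[0,\varepsilon]$ with probability
$\min(1,(\varepsilon/y)^{\beta-2})$. It is stochastically increasing in $y$, so
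$E_yY_{\ell}^{2-\beta}\le E_0Y_{\ell}^{2-\beta}<\infty$. Start $Y$ at time
$\alpha_i-\ell$ from any point, and define $\sigma_j$ and $L_i$ as in the proof
of Lemma \ref{lem2.1}. Then $P(\sigma_1<\infty)\le C\varepsilon^{\beta-2}$. By
monotonicity and scaling, the conditional probability that
$\sigma_{j+1}<\infty$, given the past up to $\sigma_j$, is at most
$P_0(\inf_{s\ge1}Y_s\le1)<1$. Hence $EL_i\le C\varepsilon^{\beta-2}$. On
$[0,1-\ell]$ the bridge has a bounded density with respect to the Bessel process
started from $a$. So the Markov property gives
\[
\int\prod^k_{i=1}S_i(M_i)\,d\nu\le Cr^{k(\beta-2)/2}\prod^k_{i=1}M_i^{\beta}.
\]

We now repeat the proof of Proposition \ref{prop4.1}, with the exponent
$\beta+1$ in place of $4$ in (\ref{eq4.1}). No event has to be discarded, and we
get $P_{\nu}(\ZZ\cap[0,t]\neq\emptyset)\le Ct^{k(\beta-2)/4}$. If
$k\ge4/(\beta-2)$, this is at most $Ct$. Lemma \ref{lem4.2} uses only the
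continuity of paths, the Markov property and reversibility. So the proof of
Theorem \ref{th4.4}(i) applies and shows that $N(t)<k$ for all $t>0$.
\end{proof}

Some questions remain open. Our proofs use reversibility and the explicit form
of $\nu$, so they do not cover a nonconstant noise coefficient $\sigma(u)$.
Proposition \ref{prop3.4} is pathwise and does not depend on this structure, but
one would need substitutes for Lemmas \ref{lem2.1} and \ref{lem4.2}. For $m\ge2$
we have not treated boundary values $a,b\in\partial D$. We do not know whether
the sets in Theorem \ref{th4.4}(ii) have positive Hausdorff measure of order
$1-k/4$, nor what their exact gauge functions are. Finally, Theorem \ref{th4.4}
counts contacts wherever they lie on $\partial D$. It would be interesting to
determine which edges and vertices of a polyhedron the string can reach.

\begin{thebibliography}{99}

\bibitem{ATW}
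M. Arnaudon, A. Thalmaier and F.-Y. Wang, Harnack inequality and heat kernel
estimates on manifolds with curvature unbounded below, {\em Bull. Sci. Math.}
{\bf 130} (2006) 223--233.

\bibitem{B}
S.K. Bounebache, A random string with reflection in a convex domain,
{\em Stoch. Anal. Appl.} {\bf 29} (2011) 523--549; arXiv:1004.1197.

\bibitem{DMX}
R.C. Dalang, C. Mueller and Y. Xiao, Polarity of points for Gaussian random
fields, {\em Ann. Probab.} {\bf 45} (2017) 4700--4751.

\bibitem{DMZ}
R.C. Dalang, C. Mueller and L. Zambotti, Hitting properties of parabolic
s.p.d.e.'s with reflection, {\em Ann. Probab.} {\bf 34} (2006) 1423--1450.

\bibitem{FOT}
M. Fukushima, Y. Oshima and M. Takeda, {\em Dirichlet Forms and Symmetric
Markov Processes}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{F}
T. Funaki, Random motion of strings and related stochastic evolution equations,
{\em Nagoya Math. J.} {\bf 89} (1983) 129--193.

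\bibitem{FO}
T. Funaki and S. Olla, Fluctuations for $\nabla\phi$ interface model on a wall,
{\em Stochastic Process. Appl.} {\bf 94} (2001) 1--27.

\bibitem{GP}
A. G\'egout-Petit and \'E. Pardoux, \'Equations diff\'erentielles stochastiques
r\'etrogrades r\'efl\'echies dans un convexe, {\em Stochastics Stochastics Rep.}
{\bf 57} (1996) 111--128.

\bibitem{KRS}
T. Klimsiak, A. Rozkosz and L. S\l omi\'nski, Systems of semilinear parabolic
variational inequalities with time-dependent convex obstacles, arXiv preprint,
June 2016.

\bibitem{LLZ}
C. Labb\'e, T. Le Guerch and L. Zambotti, From skew to reflected SPDEs,
arXiv:2609.13014.

\bibitem{MSZ}
A. Matoussi, W. Sabbagh and T. Zhang, Backward doubly SDEs and semilinear
stochastic PDEs in a convex domain, arXiv:1405.5822.

\bibitem{NP}
D. Nualart and \'E. Pardoux, White noise driven quasilinear SPDEs with
reflection, {\em Probab. Theory Related Fields} {\bf 93} (1992) 77--89.

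\bibitem{SZ}
W. Sabbagh and T. Zhang, Systems of reflected quasilinear stochastic PDEs in a
convex domain, arXiv:1603.08610.

\bibitem{T}
H. Tanaka, Stochastic differential equations with reflecting boundary condition
in convex regions, {\em Hiroshima Math. J.} {\bf 9} (1979) 163--177.

\bibitem{Wa}
J.B. Walsh, An introduction to stochastic partial differential equations,
{\em Lecture Notes in Math.} {\bf 1180}, Springer, Berlin, 1986, 265--439.

\bibitem{W}
F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian
manifolds, {\em Probab. Theory Related Fields} {\bf 109} (1997) 417--424.

\bibitem{Z1}
L. Zambotti, A reflected stochastic heat equation as symmetric dynamics with
respect to the 3-d Bessel bridge, {\em J. Funct. Anal.} {\bf 180} (2001)
195--209.

\bibitem{Z2}
L. Zambotti, Integration by parts formulae on convex sets of paths and
applications to SPDEs with reflection, {\em Probab. Theory Related Fields}
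{\bf 123} (2002) 579--600.

\bibitem{Z3}
L. Zambotti, Integration by parts on $\delta$-Bessel bridges, $\delta>3$, and
related SPDEs, {\em Ann. Probab.} {\bf 31} (2003) 323--348.

\bibitem{Z4}
L. Zambotti, {\em Random Obstacle Problems}, Lecture Notes in Math. {\bf 2181},
Springer, Cham, 2017.

\bibitem{Zh}
T. Zhang, White noise driven SPDEs with reflection: strong Feller properties
and Harnack inequalities, {\em Potential Anal.} {\bf 33} (2010) 137--151.

\end{thebibliography}

\end{document}
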